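\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \CC {\mathbb C}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cF {\mathcal F}
\def \cM {\mathcal M}
\def \cW {\mathcal W}
\def \HS {\mathrm{HS}}
\def \op {\mathrm{op}}
\def \id {\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal rates in the multivariate \\ free central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be freely independent $d$-tuples of self-adjoint random variables, each with mean zero and identity covariance, and put $\delta^4 = n^{-1}\sum_j \tau |X_j|^4$. We prove that for most unit vectors $\theta\in\RR^n$, every non-constant self-adjoint polynomial $p$ in $d$ non-commuting variables satisfies
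$$ d_K\Big( p\Big(\sum_{j=1}^n \theta_j X_j\Big),\, p(s)\Big) \leq \frac{C\,\ell(p)\,\delta^4}{n}. $$
Here $d_K$ is the Kolmogorov distance between spectral distributions, $s$ is a standard semicircular system, $\ell(p)$ is the total length of the monomials of $p$, and $C$ is a universal constant. The case $d=1$, $p(x)=x$ is the free counterpart of a theorem of Klartag and Sodin, which was known only for a weaker distance. For equal coefficients we obtain the rate $1/\sqrt n$ under a third moment assumption, again for every $p$. Neither rate can be improved. Both hold for all linear matrix pencils with a constant that does not depend on the pencil, and for bounded summands they extend to the Brown measures of non-self-adjoint polynomials.
\end{abstract}

\section{Introduction}
\label{sec1}

The speed of convergence in a central limit theorem depends on the coefficients with which the summands are added. For independent real random variables with four moments, Klartag and Sodin \cite{KS} showed that coefficients drawn at random from the unit sphere improve the Berry-Esseen rate $1/\sqrt n$ to $1/n$. We carry their idea over to Voiculescu's free central limit theorem, for vectors whose coordinates need not commute.

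\medskip Fix a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. A {\it vector} is a $d$-tuple $X=(X^1,\ldots,X^d)$ of self-adjoint elements of $L^2(\cM,\tau)$, and its length is the operator $|X|=(\sum_a (X^a)^2)^{1/2}$. The vector is {\it centered} if $\tau(X^a)=0$ for all $a$, and {\it isotropic} if in addition the matrix $(\tau(X^aX^b))_{a,b}$ is the identity. Vectors are {\it free} if the von Neumann algebras that they generate are freely independent. Nothing is assumed on the relation between the coordinates of a single vector. We write $s=(s^1,\ldots,s^d)$ for a free family of standard semicircular elements, and
$$ d_K(H,H') = \sup_{t\in\RR}\left| \tau\big(1_{(-\infty,t]}(H)\big) - \tau\big(1_{(-\infty,t]}(H')\big)\right| $$
for self-adjoint $H$ and $H'$. Given free, isotropic vectors $X_1,\ldots,X_n$ and a point $\theta$ of the unit sphere $S^{n-1}\subset\RR^n$, set $S_\theta=\sum_j\theta_jX_j$.

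\medskip Consider first $d=1$. For identically distributed summands and equal coefficients, the bound $d_K(S_\theta,s)=O(1/\sqrt n)$ is due to Kargin \cite{Kargin} and to Chistyakov and G\"otze \cite{CG}, who also found asymptotic expansions \cite{CG2}. Maejima and Sakuma \cite{MS} recently proved the Lyapunov-type bound for arbitrary summands. Random coefficients were studied by Neufeld \cite{N}. She obtained the rate $1/\sqrt n$ in the Kolmogorov distance, and the rate $1/n$ in a weaker pseudometric. This left open whether the Klartag-Sodin theorem itself has a free analog.

\medskip When $d\geq 2$, a vector is tested against self-adjoint non-commutative polynomials, and against {\it pencils}
$$ L(x) = A_0\otimes 1+\sum_{a=1}^d A_a\otimes x^a, $$
where $A_0,\ldots,A_d$ are Hermitian $m\times m$ matrices. The distribution of a pencil is taken with respect to $\tr\otimes\tau$, with $\tr=\frac1m\Tr$. Mai and Speicher \cite{MaiS} proved the rate $1/\sqrt n$ for Cauchy transforms, away from the real axis. Banna and Mai \cite{BM1,BM2} passed from such estimates to the Kolmogorov distance, using H\"older regularity of the limit law. The passage costs a power of $n$, and for polynomials the loss grows with the degree. To our knowledge, even the rate $1/\sqrt n$ for equal coefficients and bounded, identically distributed summands was not known. The difficulty is that the limit law may be quite singular: $p(s)$ may have an unbounded density, and $L(s)$ may have atoms.

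\medskip It turns out that the regularity of the limit is irrelevant. For a vector $Y$ define
$$ \Delta(Y) = \sup_L \, d_K\big(L(Y),L(s)\big), $$
where the supremum runs over all pencils of all sizes. This quantity controls polynomials too. Let $\ell(p)$ be the sum of the degrees of the monomials occurring in $p$. By Lemma \ref{lem_lin} below, every non-constant self-adjoint $p$ satisfies
\begin{equation}
 d_K\big(p(Y),p(s)\big)\leq 3\,\ell(p)\,\Delta(Y). \label{eq_poly}
\end{equation}
Denote by $\sigma_{n-1}$ the uniform probability measure on $S^{n-1}$.

\begin{theorem}\label{thm_random}
Let $n,d\geq1$ and $0<\rho<1$. Let $X_1,\ldots,X_n$ be free, isotropic vectors such that $\delta^4 = n^{-1}\sum_j \tau|X_j|^4$ is finite. Then there is a set $\cF\subseteq S^{n-1}$ with $\sigma_{n-1}(\cF)\geq 1-\rho$ such that
$$ \Delta(S_\theta)\leq C\log^2\left(\frac{2}{\rho}\right)\frac{\delta^4}{n} \qquad\text{for all } \theta\in\cF, $$
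where $C>0$ is a universal constant.
\end{theorem}

Taking $d=1$ and $L(x)=x$ settles the question left open in \cite{N}, under the same moment assumption as in the classical setting. The theorem comes from an inequality valid for all coefficients. Write $m_3(X)$ for the array $(\tau(X^aX^bX^c))_{a,b,c}$, and $\|\cdot\|$ for the operator norm of such an array, viewed as a $d\times d^2$ matrix.

\begin{theorem}\label{thm_general}
Let $Y_1,\ldots,Y_n$ be free, centered vectors whose sum $S$ is isotropic. If $\tau|Y_j|^4<\infty$ for all $j$, then
\begin{equation}
 \Delta(S)\leq C\left(\Big\|\sum_{j=1}^n m_3(Y_j)\Big\|+\sum_{j=1}^n\tau|Y_j|^4\right). \label{eq_four}
\end{equation}
Without this assumption, for any $2<q\leq3$,
\begin{equation}
 \Delta(S)\leq C\sum_{j=1}^n\tau|Y_j|^q. \label{eq_lyap}
\end{equation}
Here $C>0$ is a universal constant.
\end{theorem}

For $d=1$ and $L(x)=x$, inequality (\ref{eq_lyap}) is the theorem of \cite{MS}. For general $d$, together with (\ref{eq_poly}), it gives the rate $1/\sqrt n$ for every polynomial. When the $X_j$ are identically distributed, (\ref{eq_four}) shows that $\theta=(1,-1,1,-1,\ldots)/\sqrt n$ achieves the rate $1/n$. Thus the Diophantine condition required in \cite{KS} has no role in the free setting.

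\medskip For bounded summands we also get the sharp dependence on the dimension, and we can treat polynomials that are not self-adjoint. Recall that the Brown measure $\nu_T$ of an operator $T\in\cM$ is $(2\pi)^{-1}$ times the distributional Laplacian of $\lambda\mapsto\tau(\log|T-\lambda|)$. It is not continuous under convergence of $*$-moments (see \cite[Chapter 11]{MingoS}), so its convergence does not follow from the free central limit theorem.

\begin{theorem}\label{thm_bounded}
Let $X_1,\ldots,X_n$ be free, isotropic vectors with $|X_j|\leq B$ for all $j$. For $\theta\in S^{n-1}$ put
$$ \eta=B\max_j|\theta_j|, \qquad E=\Big\|\sum_{j=1}^n\theta_j^3\, m_3(X_j)\Big\|+\eta^2. $$
Then $\Delta(S_\theta)\leq C\min\{\eta,E\}$. If $\eta\leq c$, then $E\leq2\eta$, and for every non-constant polynomial $p$ and every compactly supported $C^2$ function $f:\CC\to\RR$,
\begin{equation}
 \left|\int f\,d\nu_{p(S_\theta)}-\int f\,d\nu_{p(s)}\right|\leq C\,\ell(p)\,E\int_{\CC}|\nabla^2f|. \label{eq_brown}
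\end{equation}
Here $\nabla^2$ is the Laplacian, and $C,c>0$ are universal constants.
\end{theorem}

When $B$ is of order $\sqrt d$, this yields $\Delta(S_\theta)\leq C\sqrt{d/n}$ for equal coefficients. We will see that it yields $\Delta(S_\theta)\leq Cd/n$ for most choices of signs $\theta_j=\pm1/\sqrt n$, and that both bounds are sharp.

\medskip The plan of the proof is that of \cite{KS}: bound the error by a signed sum of third moments plus a sum of fourth moments, and let a random direction cancel the former. Their Fourier analysis is replaced in Section \ref{sec2} by an estimate for the logarithmic potential of a pencil, which holds uniformly up to the real axis. This is the main new step. It may be viewed as a multivariate form of the superconvergence of Bercovici and Voiculescu \cite{BV2}. The device of taking the imaginary part of a self-consistent equation in order to find a contraction is familiar, for semicircular elements, from Helton, Rashid Far and Speicher \cite{HRS} and from Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}. Section \ref{sec3} contains the proof of Theorem \ref{thm_general}, by a truncation of the kind used in \cite{MS}. Theorem \ref{thm_random} and the lower bounds are proved in Section \ref{sec4}. Section \ref{sec5} derives (\ref{eq_poly}) and (\ref{eq_brown}) from the linearization trick of Haagerup and Thorbj{\o}rnsen \cite{HT} and Anderson \cite{A}.

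\medskip Constants denoted by $c$ or $C$ are positive and universal, and two occurrences need not be equal. In particular they depend neither on $d$ nor on the pencil. Unbounded operators are added and multiplied in the $*$-algebra of operators affiliated with $\cM$. We write $\|x\|_2=\tau(x^*x)^{1/2}$, and $\CC^+$ is the open upper half-plane.

\section{The logarithmic potential}
\label{sec2}

All vectors in this section are bounded. For a word $w=(w_1,\ldots,w_k)$ in the letters $1,\ldots,d$ we write $|w|=k$ and $Y^w=Y^{w_1}\cdots Y^{w_k}$. Similarly $Z_w=Z_{w_1}\cdots Z_{w_k}$ for matrices $Z_1,\ldots,Z_d$. A {\it tensor} of order $k$ is an array $T=(T_w)_{|w|=k}$ of complex numbers, and $\|T\|_{\HS}$ is its Euclidean norm. For $1\leq l<k$ we may regard $T$ as a matrix, with rows indexed by the first $l$ letters and columns by the remaining ones. Let $\|T\|$ be the largest of the operator norms of these $k-1$ matrices. For $k=1$ let $\|T\|=\|T\|_{\HS}$. Then
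$$ \|T\|\leq\|T\|_{\HS}\leq\sqrt d\,\|T\|. $$
For tensors of order three that are invariant under cyclic rotation, this agrees with the norm used in Section \ref{sec1}.

\medskip The moment tensors of $Y$ are $m_k(Y)=(\tau(Y^w))_{|w|=k}$. For a non-crossing partition $\pi$ of $\{1,\ldots,k\}$, let $m_\pi$ be the tensor whose entry at $w$ is the product, over the blocks of $\pi$, of the moments of the corresponding subwords. We need the following facts on the free cumulants $\kappa_k(Y)=(\kappa_w)_{|w|=k}$; see \cite[Lectures 11 and 13]{NS}. They are defined by $m_k=\sum_\pi\kappa_\pi$, the sum being over all non-crossing partitions. Conversely,
\begin{equation}
 \kappa_k=m_k+\sum_{\pi}\mu_\pi m_\pi, \qquad 1+\sum_\pi|\mu_\pi|\leq16^k, \label{eq_mobius}
\end{equation}
where now $\pi$ runs over non-crossing partitions with at least two blocks. Cumulants of free vectors add. The tensor $\kappa_2(s)$ is the identity matrix, and $\kappa_k(s)=0$ for $k\neq2$. Since $\tau$ is a trace and the $Y^a$ are self-adjoint, $\kappa_w$ is unchanged when $w$ is rotated cyclically, and is conjugated when $w$ is reversed. Set
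$$ D_k=\kappa_k(Y)-\kappa_k(s), \qquad \eps(Y)=\sum_{k=1}^\infty4^k\|D_k\|. $$
Our aim is to prove that $\Delta(Y)\leq\eps(Y)$.

\begin{lemma}\label{lem_contr}
Let $Z_1,\ldots,Z_d$ be square matrices with $\sum_aZ_a^*Z_a\leq r^2I$, let $T$ be a tensor of order $k$, and let $1\leq l<k$ in (iii). Then
\begin{enumerate}
\item[(i)] $\big\|\sum_wT_wZ_w\big\|_{\op}\leq\|T\|_{\HS}\,r^k$,
\item[(ii)] $\big|\sum_wT_w\tr Z_w\big|\leq\|T\|\,r^k$,
\item[(iii)] $\big\|\sum_wT_w\,(Z_{w_l}\cdots Z_{w_1})^*\,Z_{w_{l+1}}\cdots Z_{w_k}\big\|_{\op}\leq\|T\|\,r^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\sum_{|u|=l}Z_u^*Z_u\leq r^{2l}I$ for every $l$. The Cauchy-Schwarz inequality then gives (i), and hence (ii) for $k=1$. For elements $x_u,y_v$ of a Hilbert space, indexed by words with $|u|=l$ and $|v|=k-l$,
$$ \Big|\sum_{u,v}T_{uv}\langle y_v,x_u\rangle\Big|\leq\|T\|\Big(\sum_u\|x_u\|^2\Big)^{1/2}\Big(\sum_v\|y_v\|^2\Big)^{1/2}. $$
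To get (iii), take $x_u=Z_{u_l}\cdots Z_{u_1}x$ and $y_v=Z_vy$, where $x,y\in\CC^m$ have norm one. To get (ii), take $l=1$, $x_a=Z_a^*$ and $y_v=Z_v$, with the scalar product given by $\tr$, and use $\tr Z_aZ_a^*=\tr Z_a^*Z_a$.
\end{proof}

Fix a pencil $L$. For $z\in\CC^+$ define a matrix and a number by
$$ g=g(z)=(\id\otimes\tau)\big[(z-L(Y))^{-1}\big], \qquad U_Y(z)=(\tr\otimes\tau)\log(z-L(Y)), $$
with the principal branch of the logarithm. Abbreviate $(gA)_w=gA_{w_1}\cdots gA_{w_k}$, and let
$$ R(g)=\sum_{k=1}^\infty\sum_{|w|=k}\kappa_w\,A_{w_1}gA_{w_2}\cdots gA_{w_k}. $$
This is Voiculescu's matrix-valued $R$-transform \cite{V2}. The first identity in the next lemma is standard, and the second is its variational form.

\begin{lemma}\label{lem_infty}
Suppose that $z\in\CC^+$ and that $|z|$ is large enough, in terms of $L$ and $\max_a\|Y^a\|_{\op}$. Then
\begin{equation}
 z-A_0=g^{-1}+R(g), \label{eq_dyson}
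\end{equation}
and, with $\log g=-\log z+\log(zg)$,
\begin{equation}
 U_Y(z)=-\tr\log g+\tr\big((z-A_0)g\big)-1-\sum_{k=1}^\infty\frac1k\sum_{|w|=k}\kappa_w\tr(gA)_w. \label{eq_var}
\end{equation}
Moreover, $g(z)$ is a critical point of the right-hand side of (\ref{eq_var}), regarded as a function of the matrix $g$.
\end{lemma}

\begin{proof}
Moments and cumulants grow at most exponentially, and $zg=I+O(1/|z|)$. Hence all series below converge absolutely. With $b=z-A_0$,
$$ g=b^{-1}+\sum_{k\geq1}\sum_{|w|=k}\tau(Y^w)\,b^{-1}A_{w_1}b^{-1}\cdots A_{w_k}b^{-1}. $$
Expand each moment over non-crossing partitions, and sort the partitions by the block containing the first letter. The interval that follows each letter of this block is partitioned independently of the others, and summing over its contents produces a factor $g$. Therefore $g=b^{-1}+b^{-1}R(g)g$, which is (\ref{eq_dyson}).

By the cyclic invariance of $\kappa_w$, the derivative of the right-hand side of (\ref{eq_var}) with respect to $g$, in the direction $g'$, equals $\tr[(-g^{-1}+b-R(g))g']$. This vanishes by (\ref{eq_dyson}). Consequently the total derivative of the right-hand side with respect to $z$ is $\tr g=U_Y'(z)$. Both sides of (\ref{eq_var}) are $\log z+o(1)$ at infinity, so they coincide.
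\end{proof}

We would like to use these identities near the real axis, where $g$ may be arbitrarily large. The point of the following lemma is that the products $gA_a$ nevertheless stay bounded after a common change of basis. For a matrix $G$ write $\im G=(G-G^*)/(2i)$. If $z\in\CC^+$ then $\im g$ is negative definite. Hence $g$ is invertible, and
\begin{equation}
 K=\im(g^{-1}) \quad\text{is positive definite, with}\quad g-g^*=-2i\,g^*Kg. \label{eq_K}
\end{equation}

\begin{lemma}\label{lem_apriori}
Assume that $\eps(Y)\leq1$. Then for every $z\in\CC^+$, the matrices $Z_a=K^{1/2}gA_aK^{-1/2}$ satisfy
$$ \sum_{a=1}^dZ_a^*Z_a\leq2I. $$
\end{lemma}

\begin{proof}
The function $r(z)=\|\sum_aZ_a^*Z_a\|_{\op}^{1/2}$ is continuous on $\CC^+$. As $y\to+\infty$ we have $g(iy)=O(1/y)$ and $K(iy)=yI+O(1)$, so $r(iy)\to0$. Let $\Omega$ be the connected component of the open set $\{r<2\}$ that contains $iy$ for all large $y$. Since $(gA)_w=K^{-1/2}Z_wK^{1/2}$,
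$$ gR(g)=K^{-1/2}\Big(\sum_{k=1}^\infty\sum_{|w|=k}\kappa_wZ_w\Big)K^{1/2}. $$
For $k\geq3$ we have $\|\kappa_k\|_{\HS}\leq\sqrt d\,4^{-k}$. By Lemma \ref{lem_contr}(i), the sum over $k$ converges locally uniformly in $\Omega$. Each term of $R(g(z))$ is holomorphic in $z$. Hence $R(g(z))$ is holomorphic in $\Omega$, and (\ref{eq_dyson}) holds throughout $\Omega$.

Let $z\in\Omega$ and $y=\im z$. The imaginary part of (\ref{eq_dyson}) reads $K-yI=-\im R(g)$. Reversing words shows that $R(g)^*=R(g^*)$. Changing the factors $g^*$ into $g$ one at a time, we obtain
$$ R(g)-R(g)^*=\sum_{k=2}^\infty\sum_{l=1}^{k-1}\sum_{|w|=k}\kappa_w\,A_{w_1}g^*\cdots g^*A_{w_l}\,(g-g^*)\,A_{w_{l+1}}g\cdots gA_{w_k}. $$
Substitute (\ref{eq_K}), and multiply by $K^{-1/2}$ on both sides. The result is
\begin{equation}
 I-yK^{-1}=\sum_{k=2}^\infty\sum_{l=1}^{k-1}\sum_{|w|=k}\kappa_w\,(Z_{w_l}\cdots Z_{w_1})^*\,Z_{w_{l+1}}\cdots Z_{w_k}. \label{eq_ward}
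\end{equation}
Now write $\kappa_k(Y)=\kappa_k(s)+D_k$. The cumulants of $s$ contribute exactly $\sum_aZ_a^*Z_a$ to the right-hand side of (\ref{eq_ward}). By Lemma \ref{lem_contr}(iii), the rest has norm at most
$$ \sum_{k=2}^\infty(k-1)2^k\|D_k\|\leq\eps(Y)\leq1. $$
The left-hand side of (\ref{eq_ward}) is at most $I$. We conclude that $r\leq\sqrt2$ on $\Omega$.

By continuity, $r\leq\sqrt2<2$ on the closure of $\Omega$ in $\CC^+$. So $\Omega$ is both open and closed in $\CC^+$, and $\Omega=\CC^+$.
\end{proof}

\begin{lemma}\label{lem_potential}
Assume that $\eps(Y)\leq1$. Then for every pencil and every $z\in\CC^+$,
$$ |U_Y(z)-U_s(z)|\leq\eps(Y). $$
\end{lemma}

\begin{proof}
After enlarging $\cM$, we may assume that $s$ is free from $Y$. For $0\leq\vphi\leq\pi/2$ consider the vector $Y_\vphi=Y\sin\vphi+s\cos\vphi$. Its cumulants are
$$ \kappa_k(Y_\vphi)=\kappa_k(s)+(\sin\vphi)^kD_k. $$
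Thus $\eps(Y_\vphi)\leq1$, and Lemma \ref{lem_apriori} applies to $Y_\vphi$. Let $g$ be the matrix associated with $Y_\vphi$; it depends smoothly on $\vphi$. For large $|z|$ we differentiate (\ref{eq_var}) with respect to $\vphi$. Since $g$ is a critical point, only the cumulants contribute:
\begin{equation}
 \frac{\partial}{\partial\vphi}U_{Y_\vphi}(z)=-\cos\vphi\sum_{k=1}^\infty(\sin\vphi)^{k-1}\sum_{|w|=k}(D_k)_w\tr(gA)_w. \label{eq_deriv}
\end{equation}
The left-hand side is holomorphic in $\CC^+$, being the trace of the resolvent of $L(Y_\vphi)$ times a bounded operator. On the right, $\tr(gA)_w=\tr Z_w$. By Lemma \ref{lem_apriori} and Lemma \ref{lem_contr}(ii), the inner sum is bounded by $2^{k/2}\|D_k\|$ everywhere in $\CC^+$. So the right-hand side is holomorphic as well, and (\ref{eq_deriv}) holds for all $z\in\CC^+$. Integration over $\vphi$ gives
$$ |U_Y(z)-U_s(z)|\leq\sum_{k=1}^\infty\frac{2^{k/2}}{k}\|D_k\|\leq\eps(Y). $$
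\end{proof}

\begin{corollary}\label{cor_cumulants}
Every bounded vector $Y$ satisfies $\Delta(Y)\leq\eps(Y)$.
\end{corollary}

\begin{proof}
We may assume that $\eps(Y)\leq1$. Let $\mu$ and $\mu'$ be the distributions of $L(Y)$ and $L(s)$. If $t\in\RR$ is not an atom of $\mu$, then
$$ \im U_Y(t+iy)=\int\arg(t+iy-x)\,d\mu(x)\longrightarrow\pi\,\mu\big((t,\infty)\big) \qquad (y\to0^+), $$
and similarly for $\mu'$. By Lemma \ref{lem_potential}, the two distribution functions differ by at most $\eps(Y)/\pi$ outside a countable set. By right-continuity, the same holds everywhere.
\end{proof}

\section{Truncation and free cumulants}
\label{sec3}

To apply Corollary \ref{cor_cumulants} we need bounded summands, and estimates for their cumulants that are free of the dimension. If $|Y|\leq B$, then by induction
\begin{equation}
 \sum_{|u|=l}(Y^u)^*Y^u=\sum_{|u|=l}Y^u(Y^u)^*\leq B^{2l}. \label{eq_words}
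\end{equation}
Also, by traciality, $\sum_{a,b}\|Y^aY^b\|_2^2=\tau|Y|^4$. Finally, $\|m_\pi\|_{\HS}$ is the product of $\|m_{|V|}\|_{\HS}$ over the blocks $V$ of $\pi$.

\medskip Put $h=1/128$. For a centered, possibly unbounded vector $Y$ define
$$ P=1_{[0,h]}(|Y|),\qquad Q=1-P,\qquad \tilde Y^a=PY^aP,\qquad \lambda(Y)=\tau\big(\min\{|Y|^2,|Y|^4\}\big). $$
Then $|\tilde Y|^2\leq P|Y|^2P\leq h^2$. Recall that $0\leq x\leq y$ implies $\tau(x^q)\leq\tau(y^q)$ for $q>0$; for this fact and for the non-commutative H\"older inequality see \cite{FK}. Writing $\lambda=\lambda(Y)$, we have
\begin{equation}
 \tau(Q)\leq h^{-4}\lambda,\qquad \sum_a\|Y^aQ\|_2^2=\tau(|Y|^2Q)\leq h^{-2}\lambda,\qquad \tau|\tilde Y|^4\leq\lambda. \label{eq_trunc}
\end{equation}

\begin{lemma}\label{lem_cum}
For $k=1$ and for $k\geq4$ we have $\|\kappa_k(\tilde Y)\|\leq16^kh^{k-4}\lambda$. In addition,
$$ \|\kappa_2(\tilde Y)-m_2(Y)\|\leq C\lambda,\qquad \|\kappa_3(\tilde Y)-m_3(\tilde Y)\|\leq C\lambda. $$
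\end{lemma}

\begin{proof}
Write $m_k=m_k(\tilde Y)$. By (\ref{eq_words}) and (\ref{eq_trunc}), the sum $\sum_{|w|=k}\|\tilde Y^w\|_2^2$ is at most $h^{2k}$, and for $k\geq2$ it is also at most $h^{2k-4}\lambda$. Since $|\tau(x)|\leq\|x\|_2$,
\begin{equation}
 \|m_k\|_{\HS}\leq h^k \quad (k\geq1),\qquad \|m_k\|_{\HS}\leq h^{k-2}\sqrt\lambda\quad(k\geq2). \label{eq_mom1}
\end{equation}
Next, we claim that
\begin{equation}
 \|m_k\|_{\HS}\leq h^{k-4}\lambda \qquad\text{for } k=1 \text{ and for } k\geq4. \label{eq_mom2}
\end{equation}
For $k\geq4$ this follows from $|\tau(\tilde Y^u\tilde Y^v)|\leq\|\tilde Y^u\|_2\|\tilde Y^v\|_2$, with $|u|=2$ and $|v|=k-2$. For $k=1$, note that $\tau(\tilde Y^a)=-\tau(Y^aQ)$ has modulus at most $\tau(Q)^{1/2}\|Y^aQ\|_2$, and use (\ref{eq_trunc}).

Let $\pi$ have at least two blocks. Either it has a singleton, or it has two blocks of size at least two. In both cases (\ref{eq_mom1}) and (\ref{eq_mom2}) give $\|m_\pi\|_{\HS}\leq h^{k-4}\lambda$. In view of (\ref{eq_mobius}), it remains only to compare $m_2(\tilde Y)$ with $m_2(Y)$. We have
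$$ \tau(Y^aY^b)-\tau(\tilde Y^a\tilde Y^b)=\tau(QY^aY^bQ)+\tau(QY^bPY^aQ). $$
Each term on the right has modulus at most $\|Y^aQ\|_2\|Y^bQ\|_2$. Hence $\|m_2(Y)-m_2(\tilde Y)\|_{\HS}\leq2h^{-2}\lambda$.
\end{proof}

\begin{lemma}\label{lem_third}
We have $\|m_3(\tilde Y)\|\leq\tau(|Y|^3P)$. If $\tau|Y|^4<\infty$, then
$$ \|m_3(Y)-m_3(\tilde Y)\|\leq3h^{-1}\tau|Y|^4. $$
\end{lemma}

\begin{proof}
Let $(\alpha_a)$ and $(\beta_{bc})$ be complex arrays of Euclidean norm one. Put $V=\sum_a\alpha_a\tilde Y^a$ and $W_b=\sum_c\beta_{bc}\tilde Y^c$. By the Cauchy-Schwarz inequality, $V^*V\leq|\tilde Y|^2$ and $\sum_bW_b^*W_b\leq|\tilde Y|^2$. Apply H\"older's inequality with exponents $(3,3,3)$ to the product of $V$, the row $(\tilde Y^b)_b$ and the column $(W_b)_b$. It gives
$$ \Big|\sum_{a,b,c}\alpha_a\beta_{bc}\,\tau(\tilde Y^a\tilde Y^b\tilde Y^c)\Big|=\Big|\tau\Big(V\sum_b\tilde Y^bW_b\Big)\Big|\leq\tau|\tilde Y|^3\leq\tau(|Y|^3P), $$
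which is the first assertion. For the second, the entry of $m_3(Y)-m_3(\tilde Y)$ at $(a,b,c)$ equals
$$ \tau(QY^a\cdot Y^bY^c)+\tau(QY^b\cdot Y^cPY^a)+\tau(QY^c\cdot PY^aPY^b). $$
Since $P$ commutes with $|Y|$, we have $\sum_{a,b}\|Y^aPY^b\|_2^2\leq\tau|Y|^4$. By the Cauchy-Schwarz inequality at the marked product, each of the three tensors has Euclidean norm at most
$$ \big(\tau(|Y|^2Q)\,\tau|Y|^4\big)^{1/2}\leq h^{-1}\tau|Y|^4. $$
\end{proof}

The cost of truncation is controlled by the min-max formula (cf.\ \cite[Section 3]{BV1}). For a self-adjoint affiliated operator $H$,
\begin{equation}
 \tau\big(1_{(-\infty,0]}(H)\big)=\max\{\tau(f)\,;\ f\text{ is a projection and }fHf\leq0\}. \label{eq_minmax}
\end{equation}
Indeed, any such $f$ has trivial intersection with $1_{(0,\infty)}(H)$. Replacing $f$ by $f\wedge e$ in (\ref{eq_minmax}) yields the rank inequality: if $e$ is a projection, then
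\begin{equation}
 eHe=eH'e\quad\Longrightarrow\quad d_K(H,H')\leq1-\tau(e). \label{eq_rank}
\end{equation}
The same statements hold in the algebra of $m\times m$ matrices over $\cM$, with the trace $\tr\otimes\tau$.

\begin{proof}[Proof of Theorem \ref{thm_general}]
Truncate each $Y_j$ as above, with projection $P_j$, and let $\tilde S=\sum_j\tilde Y_j$. The compressions of $L(S)$ and $L(\tilde S)$ by $I\otimes\bigwedge_jP_j$ coincide. From (\ref{eq_rank}), (\ref{eq_trunc}) and Corollary \ref{cor_cumulants},
$$ \Delta(S)\leq h^{-4}\sum_j\lambda(Y_j)+\eps(\tilde S). $$
The vectors $\tilde Y_j$ are free, so their cumulants add. Moreover $\sum_jm_2(Y_j)=\kappa_2(s)$, as $S$ is isotropic. Since $\sum_k(4\cdot16\,h)^k=1$, Lemma \ref{lem_cum} yields
$$ \Delta(S)\leq64\,\Big\|\sum_jm_3(\tilde Y_j)\Big\|+C\sum_j\lambda(Y_j). $$
Inequality (\ref{eq_four}) follows from $\lambda(Y)\leq\tau|Y|^4$ and the second part of Lemma \ref{lem_third}. Inequality (\ref{eq_lyap}) follows from the first part, because both $\lambda(Y)$ and $\tau(|Y|^3P)$ are at most $\tau|Y|^q$.
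\end{proof}

For bounded isotropic vectors no truncation is needed, and it pays to work with the norm $\|\cdot\|$ instead of $\|\cdot\|_{\HS}$.

\begin{lemma}\label{lem_bdd}
Let $X$ be isotropic with $|X|\leq B$. Then for $k\geq2$,
$$ \|m_k(X)\|_{\HS}\leq B^{k-1},\qquad\|m_k(X)\|\leq B^{k-2},\qquad\|\kappa_k(X)\|\leq16^kB^{k-2}. $$
\end{lemma}

\begin{proof}
Let $T$ be a tensor of order $l\geq1$ with $\|T\|_{\HS}=1$. Write
$$ \sum_{|w|=l}T_wX^w=\sum_{|u|=l-1}X^uW_u,\qquad W_u=\sum_aT_{ua}X^a. $$
By isotropy $\sum_u\|W_u\|_2^2=1$, and by (\ref{eq_words}) the row $(X^u)_u$ has operator norm at most $B^{l-1}$. Therefore $\|\sum_wT_wX^w\|_2\leq B^{l-1}$. Taking the trace of one such sum gives the first bound, also for $k=1$. Taking the trace of a product of two such sums gives the second. Since $B\geq1$, the first bound implies $\|m_\pi\|_{\HS}\leq B^{k-2}$ whenever $\pi$ has at least two blocks. The third bound now follows from (\ref{eq_mobius}).
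\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm_bounded}]
We may assume that $\eta\leq h$, because $\Delta\leq1$. The cumulants of $S_\theta$ of orders one and two are those of $s$, and $\kappa_3(S_\theta)=\sum_j\theta_j^3m_3(X_j)$. By Lemma \ref{lem_bdd}, $\|\kappa_3(S_\theta)\|\leq\eta$, so that $E\leq2\eta$. For $k\geq4$,
$$ \|\kappa_k(S_\theta)\|\leq16^kB^{k-2}\sum_j|\theta_j|^k\leq16^k\eta^{k-2}. $$
Summing over $k$, we get
\begin{equation}
 \eps(S_\theta)\leq CE\leq2C\eta, \label{eq_epsbdd}
\end{equation}
and Corollary \ref{cor_cumulants} applies.
\end{proof}

\section{The choice of coefficients}
\label{sec4}

We now exploit the fact that the third moments enter (\ref{eq_four}) with signs. The next lemma is a tensor-valued version of the deviation estimate in \cite[Section 4]{KS}.

\begin{lemma}\label{lem_dev}
In the setting of Theorem \ref{thm_random}, let $\Theta$ be distributed according to $\sigma_{n-1}$, and put
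$$ W=\Big\|\sum_j\Theta_j^3\,m_3(X_j)\Big\|_{\HS}+\sum_j\Theta_j^4\,\tau|X_j|^4. $$
Then $(\EE W^q)^{1/q}\leq22\,q^2\delta^4/n$ for all $q\geq2$.
\end{lemma}

\begin{proof}
A standard Gaussian vector in $\RR^n$ has the law of $\Theta$ times an independent factor, whose $q$-th moment is at least $n^{q/2}$. Hence $(\EE|\Theta_j|^q)^{1/q}\leq\sqrt{q/n}$ for $q\geq2$. By the triangle inequality, the second sum in $W$ has $L^q$-norm at most $n\delta^4(4q/n)^2=16q^2\delta^4/n$.

The coordinates of $X_j$ are orthonormal, so Bessel's inequality gives
$$ \|m_3(X_j)\|_{\HS}^2\leq\sum_{a,b}\|X_j^aX_j^b\|_2^2=\tau|X_j|^4. $$
Given $|\Theta_1|,\ldots,|\Theta_n|$, the signs of the $\Theta_j$ are independent and symmetric. Apply Khintchine's inequality in a Hilbert space, and then the triangle inequality in $L^{q/2}$. This bounds the $L^q$-norm of the first term in $W$ by
$$ \sqrt q\,\Big(\EE\Big(\sum_j\Theta_j^6\,\tau|X_j|^4\Big)^{q/2}\Big)^{1/q}\leq\sqrt q\,\sqrt{n\delta^4}\,\Big(\frac{3q}{n}\Big)^{3/2}\leq\frac{6q^2\delta^2}{n}. $$
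The lemma follows, as $\delta\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_random}]
Take $q=2+\log(1/\rho)$, and let $\cF$ be the set of directions on which $W\leq22e\,q^2\delta^4/n$. By Lemma \ref{lem_dev} and Markov's inequality, $\sigma_{n-1}(\cF)\geq1-e^{-q}\geq1-\rho$. For $\theta\in\cF$, apply (\ref{eq_four}) with $Y_j=\theta_jX_j$, and note that $q\leq C\log(2/\rho)$.
\end{proof}

In the setting of Theorem \ref{thm_bounded} one may use independent random signs $\theta_j=\pm1/\sqrt n$ instead. By Lemma \ref{lem_bdd}, the mean of $\|\sum_j\theta_j^3m_3(X_j)\|_{\HS}^2$ is then at most $B^4/n^2$. Thus $E\leq3B^2/n$ for at least three quarters of the sign vectors.

\medskip To see that the rates are sharp, let $b\geq1$. Let $\xi$ take the values $b$ and $-1/b$ with probabilities $1/(b^2+1)$ and $b^2/(b^2+1)$, respectively. It has mean zero and variance one, and its next two free cumulants are $b-b^{-1}$ and $b^2-3+b^{-2}$.

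\begin{lemma}\label{lem_lower}
Let $X_1,\ldots,X_n$ be free, isotropic vectors whose first coordinates are distributed as $\xi$. If $\theta\in S^{n-1}$ and $b\max_j|\theta_j|\leq1$, then
$$ \Delta(S_\theta)\geq d_K(S_\theta^1,s^1)\geq\max\left\{\frac{b-b^{-1}}{54}\Big|\sum_j\theta_j^3\Big|,\ \frac{|b^2-3+b^{-2}|}{162\,n}\right\}. $$
\end{lemma}

\begin{proof}
The norm of a sum of free, centered, self-adjoint variables is at most the largest norm of a summand plus twice the standard deviation of the sum \cite{V1}. So the spectra of $S_\theta^1$ and $s^1$ lie in $[-3,3]$. Integrating by parts, their $k$-th moments differ by at most $2\cdot3^k\,d_K(S_\theta^1,s^1)$. For $k=3$ and $k=4$ the differences are the corresponding cumulants of $S_\theta^1$. It remains to note that $\sum_j\theta_j^4\geq1/n$.
\end{proof}

With $b=1$, the lemma shows that for free symmetric signs no choice of $\theta$ does better than $1/(162n)$. Next take $\max\{d,4\}\leq b^2\leq n$, and let the other $d-1$ coordinates of each $X_j$ be symmetric signs, classically independent of $\xi$ and of each other. Then $|X_j|\leq B=\sqrt2\,b$. The lemma gives $\Delta(S_\theta)\geq cB/\sqrt n$ for equal coefficients, and $\Delta(S_\theta)\geq cB^2/n$ for every choice of signs. These match Theorem \ref{thm_bounded}.

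\section{From pencils to polynomials}
\label{sec5}

Let $p=\sum_wc_wx^w$ be a non-constant polynomial. Let $\cW$ be the set of all proper suffixes of the words occurring in $p$, including the empty word. Its cardinality $N$ satisfies $1\leq N\leq\ell(p)$. Define a matrix $\Lambda=\Lambda(x)$ indexed by $\cW$: it has ones on the diagonal, the entry $-x^a$ in position $(au,u)$ whenever $au\in\cW$, and zeros elsewhere. When the words are ordered by length, $\Lambda$ is unitriangular, so its inverse has polynomial entries.

Let $e_0$ be the coordinate column of the empty word. Then $\Lambda^{-1}e_0$ is the column $(x^u)_{u\in\cW}$. Let $v=v(x)$ be the row with entries $v_u=\sum_ac_{au}x^a$, with the constant term of $p$ added to the entry of the empty word. The entries of $\Lambda$ and $v$ are affine in $x$, and
\begin{equation}
 p=v\Lambda^{-1}e_0. \label{eq_lin}
\end{equation}

\begin{lemma}\label{lem_lin}
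If $p$ is self-adjoint, then $d_K(p(Y),p(s))\leq(2N+1)\Delta(Y)$ for every vector $Y$. In particular, (\ref{eq_poly}) holds.
\end{lemma}

\begin{proof}
For $t\in\RR$ consider the pencil of size $2N+1$ given by
$$ L_t=\begin{pmatrix}-t&\beta^*\\ \beta&J\end{pmatrix},\qquad \beta=\begin{pmatrix}e_0\\ v^*/2\end{pmatrix},\qquad J=-\begin{pmatrix}0&\Lambda\\ \Lambda^*&0\end{pmatrix}. $$
By (\ref{eq_lin}), $\beta^*J^{-1}\beta=-(p+p^*)/2=-p$. Therefore
$$ L_t=V^*\begin{pmatrix}p-t&0\\0&J\end{pmatrix}V,\qquad V=\begin{pmatrix}1&0\\J^{-1}\beta&I\end{pmatrix}. $$
Evaluate these matrices at $Y$. Since $V$ is invertible, the range projection of $Vf$ has the same trace as $f$, for any projection $f$. So (\ref{eq_minmax}) implies Sylvester's law of inertia: $L_t$ and $(p-t)\oplus J$ have the same spectral mass on $(-\infty,0]$. The operator $J$ is invertible and unitarily equivalent to $-J$, hence half of its mass is negative. We conclude that
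$$ (2N+1)\,(\tr\otimes\tau)\big(1_{(-\infty,0]}(L_t(Y))\big)=\tau\big(1_{(-\infty,t]}(p(Y))\big)+N. $$
Subtracting the same identity for $s$ proves the lemma.
\end{proof}

Up to now we have used only the imaginary part of the estimate in Lemma \ref{lem_potential}. Its real part controls the Brown measure.

\begin{proof}[Proof of (\ref{eq_brown})]
By (\ref{eq_epsbdd}), we may choose $c$ so that $\eta\leq c$ implies $\eps(S_\theta)\leq CE\leq1$. For $\lambda\in\CC$, (\ref{eq_lin}) gives the factorization
$$ T_\lambda:=\begin{pmatrix}-\lambda&-v\\e_0&\Lambda\end{pmatrix}=\begin{pmatrix}1&-v\Lambda^{-1}\\0&I\end{pmatrix}\begin{pmatrix}p-\lambda&0\\0&\Lambda\end{pmatrix}\begin{pmatrix}1&0\\\Lambda^{-1}e_0&I\end{pmatrix}. $$
Evaluate it at a bounded vector $Y$. The Fuglede-Kadison determinant \cite{FuK} is multiplicative and is bounded by the spectral radius. In particular it equals one on unitriangular matrices. Hence
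$$ u_Y(\lambda):=\tau\big(\log|p(Y)-\lambda|\big)=(\Tr\otimes\tau)\log|T_\lambda(Y)|. $$
Let $L$ be the pencil of size $2(N+1)$ with zero diagonal blocks and with off-diagonal blocks $T_\lambda$ and $T_\lambda^*$. By monotone convergence,
$$ u_Y(\lambda)=(N+1)\,(\tr\otimes\tau)\log|L(Y)|=(N+1)\lim_{y\to0^+}\mathrm{Re}\,U_Y(iy). $$
The functions $u_{S_\theta}$ and $u_s$ are subharmonic, and finite almost everywhere. Lemma \ref{lem_potential} shows that
$$ |u_{S_\theta}(\lambda)-u_s(\lambda)|\leq(N+1)\,\eps(S_\theta)\leq C\,\ell(p)\,E $$
for almost every $\lambda$. Integrating $u_{S_\theta}-u_s$ against $\nabla^2f/(2\pi)$ yields (\ref{eq_brown}). This completes the proof of Theorem \ref{thm_bounded}.
\end{proof}

\emph{Remark.} Suppose that in Theorem \ref{thm_bounded} the cumulants of orders $3,\ldots,k-1$ of every $X_j$ vanish. The computation leading to (\ref{eq_epsbdd}) then gives $\Delta(S_\theta)\leq C^k\eta^{k-2}$. In the classical theorem with equal coefficients, matching more moments does not help lattice variables to beat $1/\sqrt n$. In the free theorem each additional moment improves the rate, for all polynomials at once.

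\end{document}
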